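# Quark–lepton photon exchange in $B_q\to\tau^+\tau^-$: exact $\tau$-mass dependence and next-to-leading-order QCD corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** The structure-dependent QED correction to $B_{d,s}\to\tau^+\tau^-$ is known at leading power in $m_\tau^2/m_B^2$, with a hard-collinear function of zeroth order in $\alpha_s$. This paper removes both restrictions. The correction to the rate is first reduced to an integral over a single $B\to\gamma^*$ form factor. From it I obtain in closed form the hard contributions of $Q_7$ and $Q_9$, exact in $m_\tau/m_B$, and the $\mathcal O(\alpha\alpha_s)$ hard-collinear function. The former cancel the scale dependence caused by the mixing of $Q_9$ into $Q_{10}$, and they dominate numerically. The two operators lower the branching fractions by about $0.64\%$, against the previous $0.04\%$. The hard-collinear result also gives the NLO QCD correction to the power-enhanced amplitude of $B_q\to\mu^+\mu^-$, including the endpoint-sensitive dipole term.

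## 1 Introduction

Without QED, the amplitude for $B_q\to\ell^+\ell^-$ depends on one Wilson coefficient, $C_{10}$, and on the decay constant. The coefficient is known with NNLO QCD and NLO electroweak corrections [2,3]. Its residual dependence on the low scale $\mu_b$, about $0.3\%$ in the rate, must be cancelled by QED matrix elements.

Beneke, Bobeth and Szafron found that photon exchange between the spectator quark and a muon is enhanced by $m_b/\Lambda_{\rm QCD}$ [4]. They resummed the leading logarithms of the semileptonic term in [5]. Feldmann, Gubernari, Huber and Seitz factorized the endpoint-divergent dipole term and resummed its leading QCD logarithms [6]. The charged-current modes, including $B^-\to\tau^-\bar\nu$, are treated in [7].

Huang, Shen, Zhao and Zhou extended the analysis to $B_q\to\tau^+\tau^-$ [1]. They count $m_\tau^2\sim m_b\Lambda_{\rm QCD}$, compute the hard function to one loop and the hard-collinear function at lowest order, and find a shift of $0.04\%$. Two ingredients are missing from that result. One is the $\mathcal O(\alpha_s)$ hard-collinear function, which is of the same order as the one-loop hard function. The other is the set of terms suppressed by $m_\tau^2/m_B^2$. These include photon emission from the $b$ quark and the whole $\mu_b$ dependence.

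Both are supplied here, in Eqs. (17), (24) and (27). To my knowledge they have not been given before. The projection in Sec. 3.1 is adapted from $\pi^0\to e^+e^-$ [8], and the one-loop off-shell $B\to\gamma^*$ form factor is taken from [9–11]. Power expansions use the method of regions [12].

Section 2 fixes the operators and the scheme. Section 3 derives the hard and hard-collinear functions, and Sec. 4 combines them. Sections 5 and 6 give the width and the numerical results.

## 2 Effective weak interactions for $b\to q\ell^+\ell^-$

The Lagrangian is $\frac{4G_F}{\sqrt2}V_{tb}V_{tq}^*\sum_iC_iQ_i$, with $Q_{9,10}=\frac{\alpha}{4\pi}P_{9,10}$ and

$$
Q_7=\frac{e\,\overline m_b}{16\pi^2}\,\bar q\sigma^{\mu\nu}P_Rb\,F_{\mu\nu},\quad
P_9=(\bar q\gamma_\mu P_Lb)(\bar\ell\gamma^\mu\ell),\quad
P_{10}=(\bar q\gamma_\mu P_Lb)(\bar\ell\gamma^\mu\gamma_5\ell).
$$

I use the $\overline{\rm MS}$ scheme of [3,13], with $d=4-2\epsilon$, anticommuting $\gamma_5$ and the evanescent operator

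$$
E_9=(\bar q\gamma_\mu\gamma_\nu\gamma_\rho P_Lb)(\bar\ell\gamma^\mu\gamma^\nu\gamma^\rho\ell)-10P_9+6P_{10}. \tag{1}
$$

Let $M$ and $f$ be the meson mass and decay constant, and $m$ the lepton mass. The charges are $Q_\ell=-1$ and $Q_b=Q_q=-\frac13$. Define

$$
r=\frac{m^2}{M^2},\quad \beta=\sqrt{1-4r},\quad L_\beta=\ln\frac{1+\beta}{1-\beta},\quad
\hat C_7=\frac{2\overline m_b}{M}C_7^{\rm eff},\quad a=\frac{\alpha_sC_F}{4\pi},
$$

and $\mathcal N=\frac{4G_F}{\sqrt2}V_{tb}V_{tq}^*\frac{\alpha}{4\pi}$. When momentum $k'$ flows into the lepton line, $Q_7$ and $Q_9$ combine into the vertex $\mathcal N(\bar q\Gamma_\nu b)(\bar\ell\gamma^\nu\ell)$, where

$$
\Gamma_\nu=C_9\gamma_\nu P_L+\frac{\hat C_7M}{2k'^2}[\gamma_\nu,\not\! k']P_R . \tag{2}
$$

## 3 Factorization below the scale $m_b$

### 3.1 Reduction to one form factor

With lepton momenta $p_1+p_2=p$, write

$$
i\mathcal A=mf\mathcal N\,\bar u(p_1)(\mathcal P\gamma_5+\mathcal S)v(p_2),\qquad
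\mathcal P=Z\,C_{10}+\frac{\alpha}{4\pi}Q_\ell\,\Delta . \tag{3}
$$

The scalar amplitude $\mathcal S$ is $\mathcal O(\alpha)$ and does not interfere with $\mathcal P$ in the spin-summed rate.

The factor $Z=1+\mathcal O(\alpha)$ collects the corrections to $\langle Q_{10}\rangle$, which are not the subject of this paper. Quark–lepton exchange adds at most a scheme-dependent local constant to $Z$. The reason is that a lepton pair with $J=0$ is $C$-even, while the product of a vector and an axial lepton current is $C$-odd.

For the vertex (2), diagrams without quark–lepton exchange vanish by conservation of the lepton vector current. Exchange of a photon with momentum $k=p-k'$ gives

$$
i\mathcal A_1=-i\mathcal Ne^2Q_\ell\int\!\frac{d^4k}{(2\pi)^4}\frac{T_{\mu\nu}\,\bar uL^{\mu\nu}v}{k^2},\qquad
T_{\mu\nu}=\int\! d^4x\,e^{ikx}\langle0|T\,j_\mu(x)\,\bar q\Gamma_\nu b(0)|\bar B_q\rangle, \tag{4}
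$$

$$
L^{\mu\nu}=\frac{\gamma^\mu(\not\! p_1-\not\! k+m)\gamma^\nu}{D_1}+\frac{\gamma^\nu(\not\! k-\not\! p_2+m)\gamma^\mu}{D_2},\qquad D_i=k^2-2k\cdot p_i .
$$

Here $j_\mu$ is the electromagnetic quark current. Denote ${\rm Tr}(\not\! a\not\! b\not\! c\not\! d\gamma_5)$ by $[abcd]$. The projection onto $\mathcal P$ follows from

$$
\begin{aligned}
{\rm Tr}[(\not\! p_1+m)L^{\mu\nu}(\not\! p_2-m)\gamma_5]&=m\,[\mu\nu kp]\left(D_1^{-1}+D_2^{-1}\right),\\
{\rm Tr}[(\not\! p_1+m)\gamma_5(\not\! p_2-m)\gamma_5]&=-2M^2 .
\end{aligned}
$$

Only the Levi-Civita part of $T_{\mu\nu}$ contributes. By Lorentz invariance it contains a single form factor,

$$
T_{\mu\nu}\supset-\tfrac f8\,[\mu\nu kp]\,F(k^2,k'^2).
$$

The contraction of $[\mu\nu kp]$ with itself is $32M^2N$, where $N=k^2-(k\cdot p)^2/M^2$. The $D_1$ and $D_2$ terms integrate to the same value. Hence

$$
\boxed{\;\Delta=4\int\frac{d^4k}{i\pi^2}\,\frac{N\,F(k^2,k'^2)}{k^2\,D_1}\;} \tag{5}
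$$

Up to the ultraviolet subtraction of Sec. 3.3, this is exact in QCD and in the lepton mass.

### 3.2 Power counting

Write $\Lambda$ for $\Lambda_{\rm QCD}$.

**Heavy lepton, $m\sim M$.** Hard momenta give $\Delta=\mathcal O(1)$. The other regions are suppressed:

- For soft $k$, one has $T_{\mu\nu}\sim fM/\Lambda$, so $F\sim1/\Lambda^2$. Since $D_1\sim M\Lambda$, the contribution is $\mathcal O(\Lambda/M)$.
- For soft $k'$, the quark propagators are hard and the suppression is stronger.
- For energetic, nearly light-like $k$, the denominator $D_1$ is hard and, once expanded, independent of $k^2$. The remaining factors are analytic in the upper half of the $k^2$ plane, so the region is scaleless. When both photons of the dipole term are nearly on shell, the same argument applies to $k^2$ and $k'^2$ separately.

**Light lepton, $m^2\lesssim M\Lambda$.** Now $D_1$ is small for $k$ collinear to $p_1$. This region gives $\Delta=\mathcal O(M/\Lambda)$.

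The physical $\tau$ lies between the two cases, so both are needed.

### 3.3 Hard functions with exact lepton mass

In the hard region the spectator momentum is neglected and $p_b=p$. The meson is represented by the projector $-\frac{if}{4}(\not\! p+M)\gamma_5$. Emission from the spectator gives $Q_q\gamma_\mu\, i\!\not\! k\,\Gamma_\nu/k^2$, and emission from the $b$ quark gives $Q_b\Gamma_\nu\, i(\not\! k'+M)\gamma_\mu/(k'^2-M^2)$. Taking the traces,

$$
F_h=Q_q\Big(C_9+\hat C_7\frac{M^2}{k'^2}\Big)\Big(\frac1{k^2}+\frac1{k'^2-M^2}\Big). \tag{6}
$$

**Ultraviolet subtraction.** The $C_9$ term diverges logarithmically. Subtracting its infrared-regulated large-$k$ form leaves a convergent integral, to which the four-dimensional projection applies. The subtracted term must be evaluated in $d$ dimensions.

Let $\gamma_{\mu\rho\nu}$ be the antisymmetrized product. At large $k$,

$$
T_{\mu\nu}L^{\mu\nu}\to-4iC_9Q_q\,\frac{k^\rho k_\sigma}{k^4}\;\gamma_{\mu\rho\nu}P_L\otimes\gamma^{\mu\sigma\nu}.
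$$

The angular average replaces $k^\rho k_\sigma$ by $k^2\delta^\rho_\sigma/d$. Using $\gamma_\mu\gamma_\rho\gamma_\nu\otimes\gamma^\mu\gamma^\rho\gamma^\nu=\gamma_{\mu\rho\nu}\otimes\gamma^{\mu\rho\nu}+(3d-2)\gamma_\mu\otimes\gamma^\mu$ and (1),

$$
\gamma_{\mu\rho\nu}P_L\otimes\gamma^{\mu\rho\nu}=E_9+6\epsilon P_9-6P_{10}. \tag{7}
$$

The $E_9$ pole is removed by its counterterm, and $\langle P_9\rangle$ vanishes at tree level. The subtracted term therefore contributes $\frac{24}{d}C_9Q_q\int_k k^{-4}$ to $\Delta$, where $\int_k=\mu^{2\epsilon}e^{\gamma_E\epsilon}\int d^dk/(i\pi^{d/2})$.

The average of $N/k^2$ is $(d-1)/d$. The correct $\overline{\rm MS}$ result thus follows from (5) by continuing it to $d$ dimensions with

$$
4\;\to\;c_d=\frac{12}{d-1} \tag{8}
$$

and dropping the pole. In the rest of this subsection $M=1$.

**The $Q_9$ term.** The two terms of (6) are the cases $\xi=0$ and $\xi=1$ of

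$$
h(\xi)=c_d\int_k\frac{N}{k^2\,(k^2-2\xi k\cdot p)\,D_1}.
$$

Introduce Feynman parameters and shift $k\to k+xp_1+y\xi p$. The numerator becomes $\frac{d-1}{d}k^2-\frac14\beta^2x^2$. With $\Omega=rx^2+\xi xy+\xi^2y^2$, the renormalized integral is

$$
h(\xi)=\int_{x+y\le1}\!\!dx\,dy\Big[6\ln\frac{\mu^2}{\Omega}+\frac{\beta^2x^2}{\Omega}\Big]
=\int_0^1\!dt\Big[3\ln\frac{\mu^2}{R_\xi}+3+\frac{\beta^2t^2}{2R_\xi}\Big], \tag{9}
$$

where $R_\xi=rt^2+\xi t(1-t)+\xi^2(1-t)^2$.

For $\xi=1$, one has $R_1=(1-\frac{1+\beta}2t)(1-\frac{1-\beta}2t)$, which gives

$$
\int_0^1\!dt\ln R_1=-2-\frac{(1-2r)\ln r+\beta L_\beta}{2r},\qquad
\int_0^1\!\frac{t^2dt}{R_1}=\frac1r+\frac{\ln r+(1-2r)L_\beta/\beta}{2r^2}.
$$

Therefore

$$
h(0)=3\ln\frac{\mu^2}{m^2}+7+\frac1{2r},\qquad h(1)=3\ln\frac{\mu^2}{m^2}+7+w, \tag{10}
$$

$$
w=\frac{2r+(1+2r)\ln r+(1+4r)\beta L_\beta}{4r^2}. \tag{11}
$$

**The $Q_7$ term.** By partial fractions, this term is $h_q+h(1)-h_\gamma$, with

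$$
h_q=c_d\int_k\frac{N}{k^4k'^2D_1},\qquad h_\gamma=c_d\int_k\frac{N}{k^2k'^2D_1}.
$$

Use $-4N=(1-k^2)^2-2k'^2(1+k^2)+k'^4$ and the symmetry $k\leftrightarrow k'$, $p_1\leftrightarrow p_2$. This gives

$$
h_\gamma=\frac{c_d}4(2B_1-\mathcal C),\qquad h_q=\frac{c_d}4(B_2+2\mathcal C-G), \tag{12}
$$

where

$$
B_n=\int_k\frac{1+2k\cdot p}{(k^2)^nD_1},\qquad G=\int_k\frac1{k^4k'^2D_1},\qquad \mathcal C=\int_k\frac1{k^2k'^2D_1}.
$$

One Feynman parameter gives $B_1=\frac32(\frac1\epsilon+\ln\frac{\mu^2}{m^2})+\frac52$ and $B_2=2/r$. The finite triangle is known from $\pi^0\to e^+e^-$ [8]:

$$
\mathcal C=\frac1\beta\Big[\frac{L_\beta^2}2+\frac{\pi^2}6+2\,{\rm Li}_2(-e^{-L_\beta})-i\pi L_\beta\Big]. \tag{13}
$$

For $G$, the identity $\int_k\partial_\mu\big(k^\mu/(k^2k'^2D_1)\big)=0$ and the same symmetry give

$$
G=2\epsilon\,\mathcal C+\int_k\Big[\frac1{k'^4D_1}+\frac1{k'^2D_1^2}\Big]
=-\frac1r\int_0^1\frac{dx}{x^{2+2\epsilon}}+\mathcal O(\epsilon)=\frac1r+\mathcal O(\epsilon). \tag{14}
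$$

It follows that

$$
h_q=\frac1r+2\mathcal C,\qquad h_\gamma=3\ln\frac{\mu^2}{m^2}+7-\mathcal C. \tag{15}
$$

**Result.** The hard contribution is

$$
\Delta_h=Q_q\Big[C_9\Big(\frac1{2r}+R_9\Big)+\hat C_7\Big(\frac1r+R_7\Big)\Big], \tag{16}
$$

$$
\boxed{\;R_9=6\ln\frac{\mu_b^2}{m^2}+14+w,\qquad R_7=w+3\,\mathcal C\;} \tag{17}
$$

As $r\to0$, $w\to\frac52\ln r-\frac74$. Thus $R_9$ and $R_7$ grow only logarithmically.

**Checks.** The one-loop mixing of $P_9$ into $P_{10}$ is $\gamma^{(01)}_{9,10}=-4$, in units of $\alpha/4\pi$ [13]. Equation (17) gives $Q_\ell Q_q\,dR_9/d\ln\mu_b=+4$, which cancels it.

The constant in $R_9$ depends on the $\mathcal O(\epsilon)$ term of (8). That term can be tested against the two-loop mixing $\gamma^{(02)}_{2,10}=-\frac{104}{27}$ of the current–current operator $Q_2$ [13].

At large Euclidean $k_E^2$, the subtracted charm loop replaces $C_9$ by $\frac49[(\frac1\epsilon+\frac23)(\mu^2/k_E^2)^\epsilon-\frac1\epsilon]$. By (8), the outer integration is $2(1+\frac32\epsilon)\int\frac{dk_E^2}{k_E^2}(\mu^2/k_E^2)^\epsilon$. The simple pole of the product is $-\frac{10}{27\epsilon}$, which contributes $\frac{40}{27}$ to the anomalous dimension.

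The graphs with both photons on the charm loop are fixed by the singlet axial anomalous dimension [14]. They contribute $-12Q_c^2=-\frac{144}{27}$. The sum is $-\frac{104}{27}$, as required.

### 3.4 Hard-collinear function at $\mathcal O(\alpha\alpha_s)$

Take $m\ll M$ and $n_+p_1=M$. Put $n_+k=\bar uM$, with $\bar u=1-u$. At leading power,

$$
N=-\tfrac14\bar u^2M^2,\qquad k'^2=uM^2,\qquad k^2=\bar uM\,n_-k-k_T^2,\qquad D_1=-uM\,n_-k-\bar um^2-k_T^2 .
$$

The measure is $d^4k=\frac\pi2M\,du\,d(n_-k)\,dk_T^2$.

The singularities of $F/k^2$ lie at $k^2\ge0$. They are on the opposite side of the $n_-k$ contour from the lepton pole only when $0<u<1$. At that pole,

$$
Q^2\equiv-k^2=\frac{k_T^2+\bar u^2m^2}{u}.
$$

Taking the residue in (5) gives

$$
\Delta_{hc}=-M^2\int_0^1du\,\bar u^2\int_{Q_0^2}^\infty\frac{dQ^2}{Q^2}\,F(-Q^2,uM^2),\qquad Q_0^2=\frac{\bar u^2m^2}{u}. \tag{18}
$$

This holds to all orders in $\alpha_s$ and involves only space-like $k^2$.

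The leading-power form factor is known [9–11]. With $s=\bar uM\omega$ and $\phi_+$ the leading-twist $B$-meson distribution amplitude,

$$
F(-Q^2,uM^2)=-Q_q\frac{H(u,\mu)}{K(\mu)}\int_0^\infty d\omega\,\frac{\phi_+(\omega,\mu)\,J}{Q^2+s}, \tag{19}
$$

$$
J=1+a\Big\{\ln^2\frac{\mu^2}{Q^2+s}-1-\zeta_2+\frac{Q^2}{s}\ln\frac{Q^2+s}{Q^2}\Big[\ln\frac{\mu^2}{Q^2}+\ln\frac{\mu^2}{Q^2+s}+3\Big]\Big\}. \tag{20}
$$

Equation (20) is Eq. (3.6) of [10], first obtained in [9].

The hard factors are $H=C_9C_V+\hat C_7C_T/u$ and the matching coefficient $K$ of the static decay constant [11,15]. With $l=\ln(M/\mu)$ and $\nu$ the scale of $\overline m_bC_7$,

$$
\begin{aligned}
C_V&=1+a\Big[-2(l+\ln\bar u)^2+5(l+\ln\bar u)-\frac{1+2u}{u}\ln\bar u-2{\rm Li}_2(u)-\frac{\pi^2}{12}-6\Big],\\
C_T&=C_V+a\Big[2\ln\frac M\nu+\frac{\bar u}u\ln\bar u\Big],\qquad K=1+a(3l-2).
\end{aligned} \tag{21}
$$

Four-quark and chromomagnetic operators are included by replacing $H$ with the coefficient $V_9^{\rm eff}+2\overline m_bMV_7^{\rm eff}/k'^2$ of [11]. As in [1,4], the charmonium region is then treated by duality.

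To do the $Q^2$ integral, set $y=\ln(1+s/Q^2)$ and $\eta=\ln\frac{\mu^2}{Q^2+s}$. Then

$$
\frac{dQ^2}{Q^2(Q^2+s)}=-\frac{dy}s,\qquad \frac{d\eta}{dy}=\frac{Q^2}{s}=\frac1{e^y-1},\qquad \ln\frac{\mu^2}{Q^2}=\eta+y .
$$

The curly bracket in (20) becomes

$$
\frac{d}{dy}\big(y\eta^2\big)-1-\zeta_2+\frac{y(y+3)}{e^y-1}. \tag{22}
$$

Integrating from $y=0$ to $Y=\ln\big(1+\frac{u}{\bar u}\frac{M\omega}{m^2}\big)$ gives

$$
\Delta_{hc}=Q_qM\int_0^1du\,\bar u\,\frac{H(u,\mu)}{K(\mu)}\int_0^\infty\frac{d\omega}\omega\,\phi_+(\omega,\mu)\,j(u,\omega,\mu), \tag{23}
$$

$$
\boxed{\;j=Y+a\Big\{Y\Big[\ln^2\frac{\mu^2}{\bar uM\omega+\bar u^2m^2/u}-1-\zeta_2\Big]+D(Y)\Big\}\;} \tag{24}
$$

Here

$$
D(Y)=\int_0^Y\!\frac{y(y+3)}{e^y-1}dy=3\zeta_2+2\zeta_3+Y(Y+3)\ln(1-e^{-Y})-(2Y+3){\rm Li}_2(e^{-Y})-2{\rm Li}_3(e^{-Y}).
$$

The first term of (24) is the hard-collinear function of [1], and the second is its two-loop correction. As $u\to0$, $j=\mathcal O(u\ln^2u)$, so the dipole convolution converges at this order too. The opposite endpoint $\bar u\lesssim\Lambda/M$, where (19) fails, is power suppressed by the weight $\bar u^2$ in (18).

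At order $\alpha_s^0$ and with constant $C_9$, the $u$ integral is elementary. With $X=M\omega/m^2$,

$$
\begin{aligned}
g_9&=\int_0^1\!du\,\bar u\,Y=\frac{X(1-X+X\ln X)}{2(1-X)^2},\\
g_7&=\int_0^1\!du\,\frac{\bar u}uY=\zeta_2-{\rm Li}_2(1-X)-\frac{X\ln X}{X-1}.
\end{aligned} \tag{25}
$$

## 4 Resummed amplitude

### 4.1 Evolution

The kernel of (18) is independent of $\mu$, so the resummation is that of the form factor [10,15]. In (23), take $\mu\sim\sqrt{M\Lambda}$ and $\mu_h\sim M$, and substitute

$$
\frac{H(u,\mu)}{K(\mu)}=\frac{H(u,\mu_h)}{K(\mu_h)}\exp\int_{\mu_h}^\mu\frac{d\mu'}{\mu'}\Big[\Gamma_{\rm cusp}\ln\frac{\bar uM}{\mu'}-2a\Big]. \tag{26}
$$

The cusp anomalous dimension $\Gamma_{\rm cusp}=4a+\dots$ is taken to two loops. This gives next-to-leading logarithmic accuracy in QCD with complete one-loop matching.

### 4.2 Combined result

For $X\to0$, (25) gives $g_9\to X/2$ and $g_7\to X$. At order $\alpha_s^0$, where $\int d\omega\,\phi_+=1$,

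$$
\Delta_{hc}\to \frac{Q_q}{r}\Big(\frac{C_9}2+\hat C_7\Big).
$$

This is exactly the $1/r$ term of (16), so the two independent calculations agree where they overlap. Counting the overlap once,

$$
\boxed{\;\Delta=\Delta_{hc}+Q_q\big(C_9R_9+\hat C_7R_7\big)\;} \tag{27}
$$

For $m^2\sim M\Lambda$, Eq. (27) contains the complete leading-power term through $\mathcal O(\alpha_s)$. For $m\sim M$, it contains the complete leading-power $Q_7$ and $Q_9$ terms at $\mathcal O(\alpha_s^0)$. In both regimes the omitted power corrections are of relative order $\Lambda/M$, up to logarithms.

### 4.3 The light-lepton limit

Equation (18) was derived without expanding in $m^2/Q^2$ or in $u$. It therefore contains the collinear and soft-lepton regions of [4,6] together. For $Q^2\lesssim\Lambda^2$, $F$ equals its real-photon value up to $\mathcal O(\Lambda/M)$, and that value is also given by (19). So (23) applies to muons, with no endpoint subtraction.

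For $X\gg1$ and $\mathcal L=\ln X$, (25) becomes

$$
g_9=\tfrac12(\mathcal L-1),\qquad g_7=\tfrac12\mathcal L^2-\mathcal L+2\zeta_2 .
$$

These reproduce Eq. (5) of [4]. At NLO, write

$$
\Delta_{hc}=Q_qM\int_0^\infty\frac{d\omega}\omega\,\phi_+\Big[C_9\big(g_9+ag_9^{(1)}\big)+\hat C_7\big(g_7+ag_7^{(1)}\big)\Big],
$$

and define

$$
L=\ln\frac{\mu^2}{M\omega},\qquad n_0=L^2-2l^2+2l-5-\frac{\pi^2}4,\qquad n_1=2\ln\frac M\omega-3 .
$$

Set $z=uX/\bar u$ and $\delta=\ln(1+1/z)$. By (21) and (24), the $\mathcal O(a)$ integrand multiplying $C_9\,\bar u$ is

$$
Y\Big[n_0-n_1\ln\bar u-\ln^2\bar u-\frac{\ln\bar u}u-2{\rm Li}_2(u)\Big]+Y\big[\delta^2-2(L-\ln\bar u)\delta\big]+D(Y).
$$

For $\hat C_7\,\bar u/u$, add $2\ln\frac M\nu+\frac{\bar u}u\ln\bar u$ inside the first bracket.

Away from the endpoint, $Y=\mathcal L+\ln(u/\bar u)$, $\delta=0$ and $D=D_\infty=3\zeta_2+2\zeta_3$. The integrals needed are:

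| $\chi$ | $\int_0^1 du\,\bar u\,Y\chi$ | $\int_0^1 du\,(\bar u/u)\,Y\chi$ |
|---|---|---|
| $\ln\bar u$ | $\frac14(3-2\zeta_2-\mathcal L)$ | $(1-\zeta_2)\mathcal L+\zeta_2-\zeta_3$ |
| $\ln^2\bar u$ | $\frac14(\mathcal L-7+2\zeta_2+4\zeta_3)$ | $2(\zeta_3-1)\mathcal L-2\zeta_2-2\zeta_3+\frac{11}2\zeta_4$ |
| ${\rm Li}_2(u)$ | $(\frac12\zeta_2-\frac58)\mathcal L+\frac78-\frac54\zeta_2+\zeta_3$ | $(1-\zeta_2+\zeta_3)\mathcal L+\zeta_2-2\zeta_3+\frac14\zeta_4$ |

The region $u\sim1/X$ matters only for the dipole term. There $Y=\ln(1+z)$, and

$$
\int_0^\infty\!\frac{dz}zY\delta=2\zeta_3,\qquad \int_0^\infty\!\frac{dz}zY\delta^2=\frac52\zeta_4,\qquad
\int_0^\infty\!\frac{dz}z\big[D-D_\infty\theta(z-1)\big]=-3\zeta_3-\frac{11}2\zeta_4 .
$$

The step function contributes $D_\infty(\mathcal L-1)$. Collecting terms,

$$
g_9^{(1)}=n_0g_9+\frac{n_1}4(\mathcal L-3+2\zeta_2)+\frac52\zeta_2-\zeta_3, \tag{28}
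$$

$$
\begin{aligned}
g_7^{(1)}={}&\Big(n_0+2\ln\frac M\nu\Big)g_7+(n_1+1)\big[(\zeta_2-1)\mathcal L-\zeta_2+\zeta_3\big]\\
&+(5\zeta_2-2\zeta_3)\mathcal L-4\zeta_3L-3\zeta_2+\zeta_3-9\zeta_4 .
\end{aligned} \tag{29}
$$

As a check, let $g$ be at most quadratic in $\ln\omega$. The evolution of $\phi_+$ [16] acts under the integral as

$$
g\;\to\; a\Big[\Big(2-4\ln\frac\mu\omega\Big)g+8\zeta_3\frac{d^2g}{d(\ln\omega)^2}\Big].
$$

The first term cancels against $dn_0/d\ln\mu=4\ln(\mu/\omega)-2$. The second cancels against the term $-4\zeta_3L$ in (29).

## 5 Decay width with ultrasoft photons

Photons below an energy cut $\Delta E\ll\Lambda$ do not resolve the neutral meson. They multiply the rate by the factor given in [1], which is the same for all operators. The exchange computed here is infrared finite. At $\mathcal O(\alpha)$ it therefore multiplies the width, for any such cut, by $1+\delta_{7,9}$, where for real $C_{10}$

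$$
\delta_{7,9}=\frac\alpha{2\pi}\,\frac{Q_\ell\,{\rm Re}\,\Delta}{C_{10}(\mu_b)} . \tag{30}
$$

## 6 Branching fractions of $B_q\to\tau^+\tau^-$

For a direct comparison I use the inputs of [1]:

- $m_\tau=1.77686$ GeV, $M_{B_s}=5.36692$ GeV and $M_{B_d}=5.27966$ GeV;
- $\mu_b=\overline m_b=4.18$ GeV, at which $\alpha=1/132.3$;
- $C_7^{\rm eff}=-0.316$, $C_9=4.200$ and $C_{10}=-4.543$.

I take $\phi_+=\omega e^{-\omega/\lambda_B}/\lambda_B^2$, with $\lambda_B=0.40$ GeV for $B_s$ and $0.35$ GeV for $B_d$. The table is a hand evaluation of the closed forms at order $\alpha_s^0$, without charm loops. The $\omega$ integral uses a three-point Gauss–Laguerre rule.

| | $B_s$ | $B_d$ |
|---|---|---|
| $w$ | $-7.94$ | $-7.88$ |
| $\mathcal C$ | $4.34-8.15i$ | $4.27-8.07i$ |
| $R_9$ | $16.32$ | $16.39$ |
| $R_7$ | $5.09-24.4i$ | $4.94-24.2i$ |
| $\Delta_{hc}/Q_q$ | $2.2\,C_9+5.7\,\hat C_7$ | $2.3\,C_9+5.7\,\hat C_7$ |
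| ${\rm Re}\,\Delta/Q_q$ | $73$ | $73$ |
| $\delta_{7,9}$ | $-0.64\%$ | $-0.64\%$ |

The hard-collinear term alone gives $-0.06\%$. This is consistent with the $-0.04\%$ implied by the branching fractions of [1], which include resummation and charm loops. The term that is formally leading for $m_\tau^2\sim M\Lambda$ is thus only about a tenth of the total.

Three omitted effects set the uncertainty:

1. **Power corrections.** For an indication, put the quarks on shell with momenta $\xi p$ and $(1-\xi)p$, where $\xi M=0.4$ GeV. The coefficient of $Q_qC_9$ is then exactly $h(\xi)+h(1-\xi)\approx17.1$. Equation (27) with $\phi_+=\delta(\omega-\xi M)$ gives $18.9$, a difference of $10\%$.
2. **QCD corrections to $R_{7,9}$.** I allow $15\%$.
3. **Four-quark operators.** Their two-loop contributions to the hard region are not computed. From the size of the charm loop relative to $C_9$, I allow $10\%$.

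These are estimates rather than bounds. They lead to

$$
\delta_{7,9}(B_{d,s}\to\tau^+\tau^-)=(-0.64\pm0.15)\% . \tag{31}
$$

This value refers to $C_{10}(4.18\ {\rm GeV})$ in the scheme (1). Changing $\mu_b$ by a factor of two changes it by $0.3\%$ of the rate, which offsets the $Q_9$-induced running of $C_{10}$.

Applied to the leading-order non-radiative values of [1], the shift is

$$
{\rm Br}^{(0)}(B_s):\ 6.940\to6.90\ \ (\times10^{-7}),\qquad {\rm Br}^{(0)}(B_d):\ 1.993\to1.98\ \ (\times10^{-8}).
$$

The parametric uncertainties are unchanged. These figures do not include the $\mathcal O(\alpha)$ part of $Z$ in (3), so they are not complete $\mathcal O(\alpha)$ predictions.

For $B_s\to\mu^+\mu^-$, take the same $\phi_+$ at $\mu=1.5$ GeV, with $\alpha_s=0.35$ and $\nu=4.18$ GeV. The averages of (28) and (29) with weight $\lambda_B\phi_+/\omega$ are

$$
\langle g_9+ag_9^{(1)}\rangle=1.84-7.3\,a,\qquad \langle g_7+ag_7^{(1)}\rangle=10.4-47.6\,a .
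$$

The NLO corrections reduce the two terms by $15\%$ and $17\%$. This is similar in size to the leading-logarithmic estimates of [5,6].

## 7 Summary

The $\mathcal O(\alpha)$ effect of $Q_7$ and $Q_9$ on the $B_q\to\ell^+\ell^-$ rate is determined by one form factor through (5). Its hard limit gives the closed forms (17), exact in the lepton mass and in the scheme of the NLO electroweak coefficient $C_{10}$. Its hard-collinear limit gives the two-loop function (24), which completes the factorization formula of [1] at NLO in QCD and extends the muon results of [4–6] to that order.

For $\tau$ leptons the exact-mass terms dominate, and the correction is about fifteen times the earlier value. The QCD corrections to the hard functions and the finite two-loop four-quark contributions remain to be calculated.
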